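\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\m}[1]{\mathrm{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Short-Circuit Ratio and Almost Global Stability of Mixed Grid-Forming and Grid-Following Converter Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves almost global stability of power systems in which any number of current-limited grid-following converters, synchronized by phase-locked loops (PLLs), operate together with grid-forming converters under hybrid angle control. The network is a lossy RLC circuit of arbitrary topology with its full dynamics. The key step is a new inequality: a standard PLL with a clamped integrator has an explicit finite $L_2$ gain on its entire state space, however often it slips. Consequently, a frequency-weighted generalized short-circuit ratio certifies that all voltages and currents converge from every initial state. We then determine how much grid strength is needed. We define a static multi-converter short-circuit ratio and show that, if it exceeds two, one fixed tuning gives almost global stability for every dispatch. The threshold is exact for each network with a uniform impedance angle and in-phase sources: below two, no controller that depends continuously on the dispatch and realizes the same steady-state characteristics can achieve this, even a centralized one.
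\end{abstract}

\begin{IEEEkeywords}
grid-forming control, grid-following control, phase-locked loop, short-circuit ratio, almost global stability.
\end{IEEEkeywords}

\section{Introduction}
Low-inertia power systems contain two kinds of converters. \emph{Grid-forming} converters impose a voltage. \emph{Grid-following} converters, which make up most of the installed fleet, track the voltage with a PLL and inject a current. In a weak grid these currents move the very voltage that the PLLs track, and synchronism can be lost. Whether such a mixed system recovers from large disturbances, and how much grid-forming capacity it needs to do so, are basic questions of the field \cite{Milano,DG,Xin}.

Global guarantees are available for grid-forming converters alone. Tayyebi, Anta, and D\"orfler \cite{TAD} introduced \emph{hybrid angle control} (HAC), proved almost global asymptotic stability (AGAS) for one converter with a high-fidelity model, and left interconnected converters as future work. Miller et al.\ \cite{Miller} showed that HAC is incrementally passive, which covers its interconnection with passive components. Networks under dispatchable virtual oscillator control are treated in \cite{Colombino,Gross}. None of these results admits a PLL-based generator, which is not incrementally passive.

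For grid-following converters, the network theory is local. The \emph{generalized short-circuit ratio} (gSCR) characterizes small-signal stability \cite{Dong} and has been used to size the grid-forming capacity \cite{Xin}; see also \cite{Jafarpour,Huang}. Large-signal studies estimate regions of attraction by invariant manifolds \cite{Zhang}, local energy functions \cite{Tang}, and small-gain-like arguments \cite{Qu}, or propose strength metrics \cite{Qiu}. Global energy functions are in general not available \cite{Zhang}. AGAS is known for a PLL whose input does not depend on it \cite{Rantzer01}, and for one converter with an adaptive PLL that knows the grid parameters \cite{Zonetti}. We are not aware of a global result for several PLL-based converters that interact through a network.

Here we prove such a result for any number of converters of both kinds, and we identify its limit.
\begin{itemize}
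\item Theorem \ref{th:main} gives an explicit condition for AGAS of a given operating point. It needs no timescale separation between the PLLs and the lines. For power-controlled converters, it is a lower bound on a frequency-weighted gSCR.
\item Theorem \ref{th:above} shows that the static condition $\mc S>2$, where $\mc S$ extends the short-circuit ratio to many converters, allows one tuning that gives AGAS for \emph{all} dispatches.
\item Theorem \ref{th:below} shows that, on every uniform network, $\mc S<2$ rules this out for \emph{every} controller that depends continuously on the dispatch and has the prescribed steady states.
\end{itemize}
As in \cite{TAD,Miller}, the grid-forming converters share an angle reference. Their current limits are not modeled. The grid-following converters use only local measurements and are current-limited.

The technical core is a global $L_2$ bound for the PLL (Lemma~\ref{lem:pll}). Its output is taken to be the projection of the voltage on the PLL axis, which does not distinguish the locked from the antiphase state. This parallels the half-angle construction of \cite{TAD}, whose bound on the modulation error we also use. Periodic storage functions for phase systems are classical \cite{Leonov}, our treatment of saddle points follows the cone arguments of \cite{Forni}, and $\mc S$ is related to static solvability conditions for the power flow equations \cite{BZ,SDB}.

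Section \ref{sec:model} presents the model, and Section \ref{sec:analysis} proves the stability certificate. Section \ref{sec:threshold} establishes the threshold. Section \ref{sec:examples} evaluates the conditions in two examples, and Section \ref{sec:end} concludes.

\section{Model Description}\label{sec:model}
\subsection{Preliminaries and Notation}
Balanced three-phase quantities are complex numbers in a frame that rotates at the nominal frequency $\omega_0$. In state-space matrices and transfer functions, $\mathbb C$ is identified with $\mathbb R^2$. The modulus $|\cdot|$ acts entrywise, as do inequalities, products, quotients, minima, and sines of vectors. The Euclidean and spectral norms are $\n{\cdot}$, the spectral radius is $\varrho$, and $\n{\mc G}_\infty\coloneqq\sup_{\omega\in\mathbb R}\n{\mc G(j\omega)}$. The norm and inner product of $L_2(0,T)$ are $\n{\cdot}_T$ and $\langle\cdot,\cdot\rangle_T$, and $O(1)$ denotes a term that is bounded in $T$.

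\subsection{Modeling the Network and Grid-Forming Converters}
Each bus has a shunt capacitance and conductance. Each RL branch joins a bus to another bus, to ground (a load), to an infinite bus, or to the switching node of a grid-forming converter. An infinite bus is optional. The branch currents $i_\ell$ and bus voltages $v_\m{n}$ obey
\begin{subequations}\label{eq:net}
\begin{align}
\m L\dot i_\ell&=v_\m{s}-(\m R+j\omega_0\m L)i_\ell-\m N^\top v_\m{n},\\
\m C\dot v_\m{n}&=\m N i_\ell-(\m G+j\omega_0\m C)v_\m{n}+\m U i.
\end{align}
\end{subequations}
Here $\m L,\m R,\m C,\m G$ are positive diagonal matrices, $\m N$ is the incidence matrix, and $v_\m{s}$ lists the source voltages of the branches. The vector $i\in\mathbb C^n$ contains the currents of the $n$ grid-following converters, and the $k$-th column of $\m U$ is the unit vector of the bus of converter $k$. Their terminal voltages are $v\coloneqq\m U^\top v_\m{n}$.

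Each of the $m\ge0$ grid-forming converters applies the voltage $\mu_\m{r}v_\m{dc}e^{j\theta}$ to its branch, which carries a current $i_\m{s}$. All other entries of $v_\m{s}$ are constant. With the converter index suppressed, the dynamics under HAC are
\begin{subequations}\label{eq:gfm}
\begin{align}
\dot\theta&=\eta(v_\m{dc}-v_\m{dc,r})-\gamma\sin(\tilde\theta/2),\label{eq:hac}\\
\dot\zeta&=-\kappa_\m{i}(v_\m{dc}-v_\m{dc,r}),\\
\tau_\m{dc}\dot i_\m{dc}&=\zeta-\kappa(v_\m{dc}-v_\m{dc,r})-i_\m{dc},\\
c_\m{dc}\dot v_\m{dc}&=i_\m{dc}-g_\m{dc}v_\m{dc}-\mu_\m{r}\re(e^{-j\theta}i_\m{s}),
\end{align}
\end{subequations}
where $\tilde\theta\coloneqq\theta-\theta_\m{r}$ is taken modulo $4\pi$. This is the model of \cite{TAD} with the proportional-integral dc control suggested there. The angle $\theta_\m{r}$ is arbitrary, $\eta\ge0$, the other parameters are positive, and $\kappa>\tau_\m{dc}\kappa_\m{i}$.

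\subsection{Grid-Following Converters and Closed-Loop Dynamics}
Each grid-following converter has a stiff dc supply, a decoupled current loop, a voltage filter, and a synchronous-reference-frame PLL:
\begin{subequations}\label{eq:gfl}
\begin{align}
\dot i&=\omega_\m{c}(i_\m{r}-i), & \dot{\hat v}&=\omega_\m{f}(v-\hat v),\\
\dot\phi&=k_\m{p}v_\m{q}+\xi, & \dot\xi&=k_\m{i}\chi v_\m{q},\label{eq:pll}\\
v_\m{d}+jv_\m{q}&=\hat ve^{-j\phi}, & i_\m{r}&=f(v_\m{d})e^{j\phi}.
\end{align}
\end{subequations}
The gains are positive and may differ between converters, and $\phi$ is taken modulo $2\pi$. The factor $\chi$ clamps the integrator to $|\xi|\le\xi_{\max}$. It equals $1$ if $\xi v_\m{q}\le0$ and $\chi_0(|\xi|)$ otherwise, where $\chi_0$ is Lipschitz with values in $[0,1]$, equals $1$ near zero, and vanishes from $\xi_{\max}$ on. Thus
\begin{equation}\label{eq:clamp}
|\dot\xi|\le k_\m{i}|v_\m{q}|,\qquad \xi\dot\xi\le k_\m{i}\xi v_\m{q}.
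\end{equation}

The \emph{characteristic} $f:\mathbb R\to\mathbb C$ is locally Lipschitz and bounded by the current limit $I>0$, so $|i|\le I$ is forward invariant. The main example is the textbook power control $\overline{s_\m{r}}/v_\m{d}$ \cite{YI} with a complex set-point $s_\m{r}\ne0$ and a limiter:
\begin{equation}\label{eq:pq}
f(a)=\m{sgn}(a)\,\frac{\overline{s_\m{r}}}{|s_\m{r}|}\,
\min\Big\{\frac{|s_\m{r}|}{|a|},\;I,\;\frac{I|a|}{V}\Big\}.
\end{equation}
A small $V>0$ gives plain saturation. For $V\ge|s_\m{r}|/I$, constant power changes directly into constant admittance at low voltage, which we call \emph{fold-back}. The set-point may describe generation or load.

Let $y$ collect all states except $\theta,\phi,\xi$. Its dynamics are
\begin{equation}\label{eq:compact}
\dot y=\m A(\theta)y+b+\m Bi_\m{r},\qquad \hat v=\m Hy.
\end{equation}
We put $\m A\coloneqq\m A(\theta_\m{r})$ and $\mc G(s)\coloneqq\m H(s-\m A)^{-1}\m B$. Since $|e^{j\theta}-e^{j\theta'}|=2|\sin((\theta-\theta')/2)|$, there is $c_0>0$ with
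\begin{equation}\label{eq:c0}
\n{\m A(\theta)-\m A(\theta')}\le c_0\n{\sin((\theta-\theta')/2)}.
\end{equation}
The closed loop \eqref{eq:net}--\eqref{eq:gfl} has the state $x=(y,\theta,\phi,\xi)$, with each $\xi_k$ in its clamping interval, and a locally Lipschitz vector field.

\begin{remark}[The PLL axis]\label{rem:axis}
Define
\begin{equation}\label{eq:z}
z\coloneqq v_\m{d}e^{j\phi},\qquad F(z)\coloneqq f(|z|)\,z/|z|,\qquad F(0)\coloneqq0.
\end{equation}
The point $z$ is the orthogonal projection of $\hat v$ on the PLL axis, and $i_\m{r}=F(z)$ whenever $v_\m{d}>0$. If $f$ is odd, as in \eqref{eq:pq}, then $i_\m{r}=F(z)$ in every state. The network then cannot distinguish $(\phi,v_\m{d})$ from $(\phi+\pi,-v_\m{d})$. This identification yields a M\"obius strip, the counterpart of the one found for HAC in \cite{TAD}.
\end{remark}

\section{Closed-Loop Analysis}\label{sec:analysis}
\subsection{Boundedness and Equilibria}
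\begin{lemma}[Ultimate bound]\label{lem:bound}
The matrix $\m A$ is Hurwitz. Every solution exists for all $t\ge0$ and satisfies $\limsup_{t\to\infty}\n{y}<y_{\max}$. The constant $y_{\max}$ does not depend on $\eta$, $\gamma$, or the PLL parameters, and it depends on the characteristics only through their current limits.
\end{lemma}
The proof is given in the Appendix. By the lemma, each constant current $i^\star\in\mathbb C^n$ determines one steady state $y^\star\coloneqq-\m A^{-1}(b+\m Bi^\star)$. In it, the dc voltages are at their references, and $v$ and $\hat v$ equal
\begin{equation}\label{eq:thevenin}
v^\star=E+\m Zi^\star.
\end{equation}
Here $E\in\mathbb C^n$ is the open-circuit voltage, $\m Z\coloneqq\m U^\top\m Y^{-1}\m U$, and
\[
\m Y\coloneqq\m G+j\omega_0\m C+\m N(\m R+j\omega_0\m L)^{-1}\m N^\top .
\]
The matrix $\m Y$ is symmetric and $\re\m Y\succ0$. Hence $\m Z$ is symmetric, and $\re\m Z$ is positive semidefinite with a positive diagonal.

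An \emph{operating point} is a solution of $v^\star=E+\m ZF(v^\star)$ with nonzero entries. For any pair \eqref{eq:thevenin} with nonzero voltages, put $\tilde\phi\coloneqq\phi-\arg v^\star$ and
\[
\Omega^\star\coloneqq\big\{y=y^\star,\ \xi=0,\ \tilde\theta\in\{0,2\pi\}^m,\ \tilde\phi\in\{0,\pi\}^n\big\}.
\]
The point of $\Omega^\star$ with $\tilde\theta=0$ and $\tilde\phi=0$ is denoted by $x^\star_\m{s}$.

\begin{definition}[AGAS]
An equilibrium is AGAS if it is asymptotically stable and attracts all initial states outside a set of Lebesgue measure zero.
\end{definition}

\subsection{The Global Gain of a PLL}
For one converter and a voltage $v^\star\ne0$, define
\begin{equation}\label{eq:M}
\begin{gathered}
M\coloneqq1+\sqrt{\beta_1+2\beta_2+2\beta_2^2},\\
\beta_1\coloneqq\frac{k_\m{i}}{k_\m{p}^2|v^\star|},\qquad
\beta_2\coloneqq\frac{\xi_{\max}}{k_\m{p}|v^\star|}.
\end{gathered}
\end{equation}

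\begin{lemma}[Global $L_2$ gain]\label{lem:pll}
For every continuous input $\hat v$ and every initial state, the PLL \eqref{eq:pll} satisfies
\begin{equation}\label{eq:gain}
\n{z-v^\star}_T\le M\n{\hat v-v^\star}_T+O(1).
\end{equation}
If $\hat v-v^\star\in L_2$, then also $\sin\tilde\phi\in L_2$ and $\xi\in L_2$.
\end{lemma}
\begin{proof}
Rotate the frame so that $v^\star>0$. Divide voltages by $v^\star$, multiply time by $k_\m{p}v^\star$, and divide $\xi$ by $k_\m{p}v^\star$. With $u\coloneqq v_\m{q}$, \eqref{eq:pll} and \eqref{eq:clamp} become
\[
\dot\phi=u+\xi,\quad|\dot\xi|\le\beta_1|u|,\quad\xi\dot\xi\le\beta_1\xi u,\quad|\xi|\le\beta_2 .
\]
Put $w\coloneqq\sin\phi$ and $d\coloneqq u+w$. Then
\begin{equation}\label{eq:split}
\begin{aligned}
(\hat v-1)e^{-j\phi}&=(v_\m{d}-\cos\phi)+jd,\\
(z-1)e^{-j\phi}&=(v_\m{d}-\cos\phi)+jw,
\end{aligned}
\end{equation}
so we must bound $w$ by $d$. Integrating $w\dot\phi$ and $\xi\dot\xi$ gives
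\begin{equation}\label{eq:two}
\langle w,u+\xi\rangle_T\ge-2,\qquad
\langle\xi,u\rangle_T\ge-\beta_2^2/(2\beta_1).
\end{equation}
Let $\Sigma$ be the sum of these two inner products. Expanding $d$ shows that
\[
\langle w+\xi,d\rangle_T=\n w_T^2+\Sigma,\qquad
\langle u+\xi,d\rangle_T=\n u_T^2+\Sigma.
\]
Therefore $N\coloneqq\max\{\n w_T,\n u_T\}$ satisfies
\begin{equation}\label{eq:N}
N^2\le(N+\n\xi_T)\n d_T+O(1).
\end{equation}
To bound $\xi$, use the identity
\[
\tfrac{\m d}{\m dt}(\xi w\cos\phi)=\dot\xi w\cos\phi+\xi(u+\xi)(1-2w^2).
\]
Since $|w|\le1$, it implies
\[
\xi^2+\xi u\le\tfrac{\m d}{\m dt}(\xi w\cos\phi)+(\beta_1+2\beta_2)|uw|+2\beta_2^2w^2 .
\]
Integration and \eqref{eq:two} yield
\begin{equation}\label{eq:xi}
\n\xi_T\le(M-1)N+O(1).
\end{equation}
By \eqref{eq:N} and \eqref{eq:xi}, $N^2-K^2\le M(N+K)\n d_T$ for some constant $K>0$. Hence $N\le M\n d_T+K$. Both claims now follow from \eqref{eq:split} and \eqref{eq:xi}.
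\end{proof}

\subsection{Stability Analysis}
Fix a pair \eqref{eq:thevenin} with nonzero voltages and numbers $g_1,\dots,g_n>0$. Let $M_k$ be given by \eqref{eq:M}, or be any larger number. Our stability condition is
\begin{equation}\label{eq:cond}
\n{\Lambda\mc G\Lambda}_\infty<1,\qquad\Lambda\coloneqq\diag\big(\sqrt{g_kM_k}\big).
\end{equation}
For $\epsilon>0$, put $c_\epsilon\coloneqq\sqrt{c_0y_{\max}\epsilon}$ and
\[
\mc G_\epsilon(s)\coloneqq
\begin{pmatrix}\Lambda\m H\\c_\epsilon\m{Id}\end{pmatrix}(s-\m A)^{-1}
\begin{pmatrix}\m B\Lambda&c_\epsilon\m{Id}\end{pmatrix}.
\]
The HAC gains of all grid-forming converters are required to satisfy
\begin{equation}\label{eq:condhac}
\eta\le\epsilon\gamma\quad\text{for some $\epsilon>0$ with }\n{\mc G_\epsilon}_\infty<1.
\end{equation}
Under \eqref{eq:cond}, every small $\epsilon$ qualifies. Thus \eqref{eq:condhac} only asks for a large ratio $\gamma/\eta$, like the condition in \cite{TAD}.

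We first prove convergence and then classify the limit points.

\begin{proposition}[Global attractivity]\label{prop:conv}
Assume \eqref{eq:cond} and \eqref{eq:condhac}. If a trajectory satisfies
\begin{equation}\label{eq:sector}
|i_{\m r,k}-i_k^\star|\le g_k|z_k-v_k^\star|
\end{equation}
for all $k$ and all large $t$, then it converges to a point of $\Omega^\star$.
\end{proposition}
\begin{proof}
Shift time so that \eqref{eq:sector} and $\n y\le y_{\max}$ hold for $t\ge0$. The error $\tilde y\coloneqq y-y^\star$ obeys
\begin{equation}\label{eq:err}
\dot{\tilde y}=\m A\tilde y+\m B(i_\m{r}-i^\star)+h,\qquad h\coloneqq(\m A(\theta)-\m A)y.
\end{equation}
Thus $\mc G_\epsilon$ is the transfer function from $p$ to $q$, where
\[
p\coloneqq\big(\Lambda^{-1}(i_\m{r}-i^\star),\,h/c_\epsilon\big),\quad
q\coloneqq\big(\Lambda(\hat v-v^\star),\,c_\epsilon\tilde y\big).
\]
Since $\m A$ is Hurwitz,
\begin{equation}\label{eq:forward}
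\n q_T\le\n{\mc G_\epsilon}_\infty\n p_T+O(1).
\end{equation}
By \eqref{eq:sector} and Lemma \ref{lem:pll},
\[
\n{\Lambda^{-1}(i_\m{r}-i^\star)}_T\le\n{\Lambda(\hat v-v^\star)}_T+O(1).
\]
Next, multiply \eqref{eq:hac} by $\sin(\tilde\theta/2)$ and integrate. For each grid-forming converter,
\[
\gamma\n{\sin(\tilde\theta/2)}_T^2\le\eta\n{v_\m{dc}-v_\m{dc,r}}_T\n{\sin(\tilde\theta/2)}_T+4.
\]
For the vector of all angles, this gives
\begin{equation}\label{eq:hacgain}
\n{\sin(\tilde\theta/2)}_T\le\epsilon\n{\tilde y}_T+O(1).
\end{equation}
By \eqref{eq:c0}, $\n{h/c_\epsilon}_T\le\n{c_\epsilon\tilde y}_T+O(1)$. Altogether $\n p_T\le\n q_T+O(1)$, and \eqref{eq:forward} forces $q\in L_2$. By Lemma \ref{lem:pll} and \eqref{eq:hacgain}, the signals $\tilde y$, $\xi$, $\sin\tilde\phi$, and $\sin(\tilde\theta/2)$ are all in $L_2$. Their derivatives are bounded, so they tend to zero. The trajectory therefore approaches the finite set $\Omega^\star$, and hence one of its points.
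\end{proof}

We say that a map $F$ has \emph{local gain} $g$ at $v^\star$ if
\[
\limsup_{z,z'\to v^\star}\frac{|F(z)-F(z')|}{|z-z'|}\le g .
\]
It has \emph{gain} $g$ at $v^\star$ if, in addition, $|F(z)-F(v^\star)|\le g|z-v^\star|$ for all $z\in\mathbb C$.

\begin{proposition}[Stable and unstable equilibria]\label{prop:local}
Assume \eqref{eq:cond} and \eqref{eq:condhac}, and let $x^\star\in\Omega^\star$. Suppose that, near $x^\star$, each $i_{\m r,k}$ is a function of $z_k$ with value $i_k^\star$ and local gain $g_k$ at $v_k^\star$. Then $x^\star$ is an equilibrium. It is asymptotically stable if $x^\star=x^\star_\m{s}$. Otherwise, its region of attraction has measure zero.
\end{proposition}
The proof is given in the Appendix. The two propositions combine into the stability certificate.

\begin{theorem}[Main result: AGAS of mixed networks]\label{th:main}
Let the characteristics be odd, let $v^\star$ be an operating point with $i^\star=F(v^\star)$, and let $F_k$ have gain $g_k$ at $v_k^\star$. If \eqref{eq:cond} and \eqref{eq:condhac} hold, then $x^\star_\m{s}$ is AGAS. Moreover, $y(t)\to y^\star$ from \emph{every} initial state.
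\end{theorem}
\begin{proof}
By Remark \ref{rem:axis}, $i_\m{r}=F(z)$ in every state. Thus Proposition \ref{prop:conv} applies to all trajectories, and Proposition \ref{prop:local} to all points of $\Omega^\star$.
\end{proof}

To state the condition in familiar terms, let $\m D\coloneqq\diag(I_k/|v_k^\star|)$ and
\begin{align*}
\m{gSCR}&\coloneqq\n{\m D^{1/2}\m Z\m D^{1/2}}^{-1},\\
\m{gSCR}_\infty&\coloneqq\n{\m D^{1/2}\mc G\m D^{1/2}}_\infty^{-1}.
\end{align*}
For an inductive network at nominal voltage, the first number is the index of \cite{Dong,Xin}, with the current limits as ratings. The second is its minimum over frequency, with the filters and current loops included. It tends to the first when a common filter bandwidth $\omega_\m{f}$ tends to zero.

\begin{corollary}[The gSCR as a global certificate]\label{cor:gscr}
The characteristic \eqref{eq:pq} has gain $cI/|v^\star|$ at $v^\star$, where $c=1$ for fold-back and $c=2$ in general. Hence, for such converters and a sufficiently large ratio $\gamma/\eta$, the conclusions of Theorem \ref{th:main} hold at any operating point with
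\begin{equation}\label{eq:gscr}
\m{gSCR}_\infty>c\max_kM_k .
\end{equation}
\end{corollary}
The proof is given in the Appendix.

\begin{remark}[Interpretation and tightness]
First, a cleared fault merely produces a new initial state. Within the model, the critical clearing time is therefore infinite.

Second, the right-hand side of \eqref{eq:gscr} does not grow with the number of converters. It is finite for every PLL tuning and tends to $c$ as $k_\m{p}\to\infty$.

Third, the limiting value $1$ for fold-back cannot be lowered. For $n=1$, the two solutions of the constant-power equation $v=E+\m Z\,\overline{s_\m{r}}/\overline v$ satisfy $|v^\star||v'|=|\m Z||s_\m{r}|$. Let $V=|s_\m{r}|/I$ and $|v^\star|>|v'|$. If $\m{gSCR}<1$, then $|v'|>V$, so $v'$ is a second operating point and $y\to y^\star$ fails there.
\end{remark}

\section{The Exact Grid Strength Requirement}\label{sec:threshold}
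A planner knows the network and the vector $I$ of current limits, but not the dispatch. We now ask when these data alone guarantee AGAS.

\subsection{A Large-Signal Short-Circuit Ratio}
A characteristic $f_k$ is \emph{admissible} if its values lie on one line through the origin (a fixed power factor), $|f_k|\le I_k$, and $|af_k'(a)|\le I_k$ for almost every $a$. This includes \eqref{eq:pq} for every set-point and every $V$. It also includes constant current references, since oddness is no longer required.

Assume that $E$ has nonzero entries. For $\alpha\ge0$, define
\[
\nu(\alpha)\coloneqq|E|-\alpha|\m Z|I,\qquad
r(\alpha)\coloneqq\varrho\big(|\m Z|\diag(\alpha I/\nu(\alpha))\big).
\]
On the interval where $\nu(\alpha)>0$, the function $r$ is continuous and strictly increasing. It runs from $0$ to $\infty$, because the diagonal entries of $\m Z$ are nonzero.

\begin{definition}[Large-signal short-circuit ratio]
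We set $\mc S\coloneqq2\alpha^\star$, where $r(\alpha^\star)=1$.
\end{definition}
The Collatz--Wielandt bounds with the test vector $\nu(\alpha^\star)$ give
\begin{equation}\label{eq:cw}
\min_k\frac{|E_k|}{(|\m Z|I)_k}\le\mc S\le\max_k\frac{|E_k|}{(|\m Z|I)_k}.
\end{equation}
For one converter, $\mc S=|E|/(|\m Z|I)$ is the classical short-circuit ratio.

\subsection{Stability Above the Threshold}
\begin{theorem}[AGAS for every dispatch]\label{th:above}
Let $\mc S>2$. For every sufficiently small common filter bandwidth $\omega_\m{f}$, there are $k_0,\epsilon>0$ with the following property. If all converters have $k_\m{p}\ge k_0$ and $\eta\le\epsilon\gamma$, respectively, then for all admissible characteristics the operating point exists and is unique, every trajectory converges to one of $2^{m+n}$ equilibria, and $x^\star_\m{s}$ is AGAS.
\end{theorem}
\begin{proof}
No constant in this proof depends on the characteristics or on the trajectory.

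\emph{Step 1: the gain condition.} Since $\alpha^\star>1$, we have $\nu\coloneqq\nu(1)>0$ and $r(1)<1$. Choose $\delta>0$ and $M_0>1$ such that $g\coloneqq I/(\nu-2\delta)$ is positive and $M_0\varrho(|\m Z|\diag g)<1$. Put $\Lambda\coloneqq\diag\sqrt{M_0g}$. Since $|\m Z|$ is symmetric,
\begin{equation}\label{eq:static}
\n{\Lambda\m Z\Lambda}\le\n{\Lambda|\m Z|\Lambda}=M_0\varrho(|\m Z|\diag g)<1.
\end{equation}
We have $\mc G(s)=\frac{\omega_\m{f}}{s+\omega_\m{f}}\mc G_0(s)$, where $\mc G_0$ is stable and independent of $\omega_\m{f}$, and $\mc G_0(0)=\m Z$. Thus \eqref{eq:cond} holds for small $\omega_\m{f}$, and then \eqref{eq:condhac} holds for small $\epsilon$. For large $k_0$, the number \eqref{eq:M} is at most $M_0$ whenever $|v_k^\star|\ge\nu_k$.

\emph{Step 2: an absorbing set.} Let $y_0$ be $y$ without the filter states, and mark the corresponding blocks of \eqref{eq:compact} and \eqref{eq:err} in the same way. Then
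\[
\dot y_0=\m A_0y_0+b_0+\m B_0i_\m{r}+h_0,\qquad v=\m H_0y_0 .
\]
The proof of Lemma \ref{lem:bound} gives an ultimate bound for $y_0$ that is independent of $\omega_\m{f}$. Solving for $y_0$ yields
\[
v=E+\m Zi_\m{r}+\m H_0\m A_0^{-1}(\dot y_0-h_0).
\]
Lemma \ref{lem:angle} in the Appendix, applied to $\tilde\theta/2$, and \eqref{eq:c0} show that $\limsup\n{h_0}$ is at most a constant times $\epsilon$. The filter kernel $\omega_\m{f}e^{-\omega_\m{f}t}$ is positive with unit integral. By integration by parts, it maps $\dot y_0$ to a signal whose limit superior in norm is at most $2\omega_\m{f}\limsup\n{y_0}$. Hence
\[
\limsup_{t\to\infty}|\hat v_k-E_k|\le(|\m Z|I)_k+K(\omega_\m{f}+\epsilon),
\]
with $K$ independent of $\omega_\m{f}$, $\epsilon$, and $k_\m{p}$. Take $\omega_\m{f}$ and $\epsilon$ so small that the last term is below $\delta$. Then eventually $\nu_k-\delta\le|\hat v_k|\le2|E_k|$.

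For each converter, the angle $\psi\coloneqq\phi-\arg\hat v$ now obeys
\[
\dot\psi=-k_\m{p}|\hat v|\sin\psi+\xi-\omega_\m{f}\im(v/\hat v).
\]
The last two terms are eventually bounded independently of $k_\m{p}$. By Lemma \ref{lem:angle}, for large $k_0$ we eventually have $|z-\hat v|=|\hat v\sin\psi|<\delta$. Thus, for all large $t$,
\[
z_k\in\mathbb D_k\coloneqq\{z\in\mathbb C:|z-E_k|\le(|\m Z|I)_k+2\delta\}.
\]
On $\mathbb D_k$ we have $|z|\ge\nu_k-2\delta>0$. Hence $v_{\m d,k}$ eventually has a constant sign $\sigma_k$, and from then on
\[
i_{\m r,k}=F_k^\sigma(z_k),\qquad F_k^\sigma(z)\coloneqq\sigma_kf_k(\sigma_k|z|)\,z/|z|.
\]

\emph{Step 3: convergence.} Fix $\sigma\in\{\pm1\}^n$. The radial and tangential derivatives of $F_k^\sigma$ are orthogonal because the power factor is fixed, and both are bounded by $I_k/|z|$. So $F_k^\sigma$ is $g_k$-Lipschitz on the convex set $\mathbb D_k$. The map $v\mapsto E+\m ZF^\sigma(v)$ takes all its values in the polydisc $\{|v-E|\le|\m Z|I\}$. By \eqref{eq:static}, it is a contraction there in the norm $\n{\Lambda\,\cdot\,}$. It therefore has exactly one fixed point $v^\sigma$, and $|v^\sigma|\ge\nu$. For $\sigma=(1,\dots,1)$, this is the operating point.

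Apply Proposition \ref{prop:conv} to the pair $(v^\sigma,F^\sigma(v^\sigma))$. A trajectory with final signs $\sigma$ converges to one of the $2^m$ points of the corresponding set $\Omega^\star$ that have $\cos\tilde\phi=\sigma$. Proposition \ref{prop:local} applies to all $2^{m+n}$ points obtained in this way. Among them, $x^\star_\m{s}$ for $\sigma=(1,\dots,1)$ is asymptotically stable, and the others attract sets of measure zero.
\end{proof}

\subsection{Impossibility Below the Threshold}
We call the network \emph{uniform} if all entries of $\m Z$ are nonzero with a common argument $\vartheta$, and all entries of $E$ have a common argument. This always holds for $n=1$. It also holds for a connected network with in-phase sources whose series and net shunt admittances have a common angle.

\begin{theorem}[No controller works below two]\label{th:below}
Let the network be uniform and $\mc S<2$. There are admissible characteristics \eqref{eq:pq} with set-points $\lambda s_{\m r,k}$, $\lambda>0$, that have the following property. Let $\dot x=\Phi(x,\lambda)$ be any finite-dimensional system with locally Lipschitz $\Phi$ and a continuous output $v(x,\lambda)\in\mathbb C^n$. Then, for some $\lambda$, the system has no AGAS equilibrium whose output is an operating point.

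In particular, for every tuning of \eqref{eq:net}--\eqref{eq:gfl}, there is a dispatch without an AGAS equilibrium.
\end{theorem}
\begin{proof}
Rotate the frame so that $E>0$, and put $\m X\coloneqq|\m Z|$. Since $\re\m Z=\m X\cos\vartheta$ is positive semidefinite with a positive diagonal, $\m X\succeq0$. Choose $\alpha\in(\alpha^\star,1]$ with $\nu\coloneqq\nu(\alpha)>0$. Take the current limits $J\coloneqq\alpha I$, any $V_k\le\nu_k$, and $s_{\m r,k}\coloneqq-J_k\nu_ke^{j\vartheta}$.

\emph{Step 1: the operating points.} Any solution of $v=E+\m ZF(v)$ satisfies $|v-E|\le\m XJ$, so $|v|\ge\nu$. It also satisfies $(\m{Id}+\m X\m K)v=E$ for a positive diagonal matrix $\m K$ that depends on $v$. The real matrix $\m{Id}+\m X\m K$ is invertible because $\m X\succeq0$. Hence $v$ is real, $\nu\le v\le E$, and
\[
v=\Gamma_\lambda(v)\coloneqq E-\m X\min\{J,\lambda J\nu/v\}.
\]
The map $\Gamma_\lambda(v)$ is nondecreasing in $v>0$ and nonincreasing in $\lambda$.

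\emph{Step 2: AGAS forces continuity.} Suppose that, for each $\lambda>0$, there is an AGAS equilibrium $x_\lambda$ whose output $v_\lambda$ is an operating point. Let $\mc U$ be a small compact neighborhood of $x_{\lambda_0}$. Attraction is uniform on $\mc U$, so for some $T>0$ the time-$T$ map at $\lambda_0$ sends $\mc U$ into its interior. The same is then true for all $\lambda$ near $\lambda_0$. For such $\lambda$, every trajectory from $\mc U$ is in $\mc U$ at the times $T,2T,\dots$. Since $\mc U$ has positive measure, one of these trajectories converges to $x_\lambda$. Thus $x_\lambda\in\mc U$, which shows that $x_\lambda$ and $v_\lambda$ are continuous in $\lambda$.

\emph{Step 3: continuation from heavy load.} If $v_\lambda<\lambda\nu$, then $v_\lambda=E-\m XJ=\nu$. Therefore the set $\{\lambda>1:v_\lambda=\nu\}$ is open and contains all large $\lambda$. It is also closed in $(1,\infty)$, so it is the whole interval. By continuity, $v_\lambda=\nu$ at $\lambda=1$.

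\emph{Step 4: continuation from light load.} Let $a>0$ be a Perron vector of $\m X\diag(J/\nu)$, with eigenvalue $r(\alpha)>1$. For small $\delta>0$, the point $w\coloneqq\nu+\delta a$ satisfies
\[
E\ge\Gamma_1(w)=\nu+\delta\,r(\alpha)a+O(\delta^2)>w .
\]
If $\lambda\le1$ and $v_\lambda\ge w$, then $v_\lambda=\Gamma_\lambda(v_\lambda)\ge\Gamma_1(w)>w$. So the set $\{\lambda\le1:v_\lambda\ge w\}$ is both closed and open in $(0,1]$. It contains all small $\lambda$, because $v_\lambda\ge E-\lambda\m XJ$. Hence $v_\lambda\ge w>\nu$ at $\lambda=1$, which contradicts Step 3.

For the last statement, consider an equilibrium of \eqref{eq:net}--\eqref{eq:gfl}. There $\xi=-k_\m{p}v_\m{q}$, so $\chi=1$ and $v_\m{q}=0$. Also $v_\m{dc}=v_\m{dc,r}$ and $e^{j\theta}=e^{j\theta_\m{r}}$. As \eqref{eq:pq} is odd, $v=E+\m ZF(v)$, and $v$ is an operating point by Step 1.
\end{proof}

\begin{remark}[Scope of the obstruction]
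The system $\Phi$ may contain centralized controllers of any order that know the entire state. Below the threshold, one must strengthen the grid, restrict the dispatch, change the steady-state behavior (for instance by voltage support), or leave the class of continuous time-invariant controllers. For networks that are not uniform, we prove only that $\mc S>2$ is sufficient.
\end{remark}

\section{Examples}\label{sec:examples}
\subsection{Grid-Following Converters in a Weak Grid}
Let $n$ converters with characteristics \eqref{eq:pq} and a common $\omega_\m{f}$ be connected to an infinite bus through RL lines with a common ratio $r/\ell=a>0$ and no shunts. Kirchhoff's laws give
\[
v=E+\m Z\Big(i+\frac{\dot i}{a+j\omega_0}\Big),
\]
and circulating currents decay at the rate $a$. This plant has the form \eqref{eq:compact} with a constant Hurwitz matrix, which is all that Section \ref{sec:analysis} requires when $m=0$. By the Cauchy--Schwarz inequality,
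\[
\Big|1+\frac{j\omega}{a+j\omega_0}\Big|\le1+\frac{|\omega|}{\omega_0}
\le\sqrt{1+\frac{\omega_\m{f}^2}{\omega_0^2}}\sqrt{1+\frac{\omega^2}{\omega_\m{f}^2}}.
\]
The voltage filter cancels the last factor, and the current loops have gain at most one. Hence \eqref{eq:gscr} follows from
\begin{equation}\label{eq:rl}
\m{gSCR}>c\,\sqrt{1+\omega_\m{f}^2/\omega_0^2}\;\max_kM_k .
\end{equation}
For instance, take critically damped PLLs with $k_\m{p}|v^\star|=200\,\m s^{-1}$, $k_\m{i}|v^\star|=10^4\,\m s^{-2}$, and $\xi_{\max}=20$ rad/s, and let $\omega_\m{f}=100$ rad/s in a $50$ Hz grid. Then $M<1.69$. For any number of converters, any topology, and any current loop bandwidths, $\m{gSCR}\ge1.8$ suffices with fold-back, and $\m{gSCR}\ge3.6$ suffices with plain saturation.

\subsection{The Required Grid-Forming Share}
Consider a connected islanded network whose series and net shunt admittances have a common angle. Each bus hosts one converter of each kind, and all grid-forming converters have the same reference voltage. Suppose that the grid-forming converter at bus $k$ has the rated current $\rho I_k$ and a coupling impedance of magnitude $x_\m{c}$ per unit of its own rating. Its short-circuit current is $\rho I_k/x_\m{c}$, so $|E|=(\rho/x_\m{c})|\m Z|I$. By \eqref{eq:cw}, $\mc S=\rho/x_\m{c}$, whatever the topology, line lengths, and shunt loads. Theorems \ref{th:above} and \ref{th:below} place the threshold exactly at
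\[
\rho=2x_\m{c}.
\]
For the value $x_\m{c}=0.16$ used in \cite{Xin}, this is $32\%$ of the grid-following capacity, or about $24\%$ of the total. The figure is a requirement on strength alone. It does not ensure that the grid-forming converters can carry the currents that a given dispatch or transient demands.

\section{Summary and Outlook}\label{sec:end}
We derived a global $L_2$ bound for the standard PLL and used it to prove AGAS of dynamic networks with any number of grid-forming and grid-following converters. A static ratio $\mc S>2$ permits AGAS for every dispatch, and on uniform networks no continuous controller with the same steady states can lower this threshold. Three problems remain open: grid-forming converters without a common angle reference, grid-forming converters that reach their current limits, and grid-following converters with integral outer loops. Lemma \ref{lem:pll} makes no assumption on the source of the voltage and is available in each of these settings.

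\appendix
\subsection{Proofs of Technical Results}
\begin{proof}[Proof of Lemma \ref{lem:bound}]
Consider $\dot y=\m A(\theta)y$, at first without the states $i$ and $\hat v$. For each grid-forming converter, put $\iota\coloneqq i_\m{dc}-\zeta$ and $\kappa'\coloneqq\kappa-\tau_\m{dc}\kappa_\m{i}>0$, so that $\tau_\m{dc}\dot\iota=-\kappa'v_\m{dc}-\iota$. With sums over these converters, define
\begin{align*}
2W\coloneqq{}&\n{\m L^{1/2}i_\ell}^2+\n{\m C^{1/2}v_\m{n}}^2\\
&+\textstyle\sum\big(c_\m{dc}v_\m{dc}^2+\zeta^2/\kappa_\m{i}+\tau_\m{dc}\iota^2/\kappa'\big).
\end{align*}
The modulation terms cancel for every $\theta$, and
\[
\dot W=-\n{\m R^{1/2}i_\ell}^2-\n{\m G^{1/2}v_\m{n}}^2-\textstyle\sum\big(g_\m{dc}v_\m{dc}^2+\iota^2/\kappa'\big).
\]
The derivative of $-c_\m{dc}v_\m{dc}\zeta$ is
\[
-\zeta^2-\zeta\big(\iota-g_\m{dc}v_\m{dc}-\mu_\m{r}\re(e^{-j\theta}i_\m{s})\big)+c_\m{dc}\kappa_\m{i}v_\m{dc}^2 .
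\]
Thus, for small $\delta>0$, the form $W-\delta\sum c_\m{dc}v_\m{dc}\zeta$ is positive definite and has a negative definite derivative, uniformly in $\theta$. The omitted states are stable first-order systems in cascade with this one. Adding a small multiple of $\n{\hat v}^2$ and a large multiple of $\n i^2$, and rescaling, gives $\m P\succ0$ with $\m A(\theta)^\top\m P+\m P\m A(\theta)\preceq-\m{Id}$ for all $\theta$. The claims follow because $b+\m Bi_\m{r}$ is bounded in terms of the current limits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
At $x^\star$ we have $z=v^\star$, $i_\m{r}=i^\star$, $v_\m{q}=0$, and $h=0$. So $x^\star$ is an equilibrium, and $\n{y^\star}<y_{\max}$. Let $\Delta$ denote the difference between two trajectories near $x^\star$, where $\chi=1$. Regard $i_\m{r}$ and $h$ in \eqref{eq:err} as inputs, and put $p\coloneqq(\Lambda^{-1}\Delta i_\m{r},\Delta h/c_\epsilon)$. The remaining equations are smooth. Linearizing them, and using the local gains and \eqref{eq:c0}, gives
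\begin{equation}\label{eq:incr}
\begin{aligned}
\Delta\dot x&=\mc A\Delta x+\mc Bp+o(\n{\Delta x}),\\
\n p&\le\n{\mc C\Delta x}+o(\n{\Delta x}).
\end{aligned}
\end{equation}
Here $o(\n{\Delta x})/\n{\Delta x}$ tends to zero uniformly as the neighborhood shrinks, and
\[
\mc C\Delta x\coloneqq\Big(\diag(g)\Lambda^{-1}\Delta z_\m{lin},\ \frac{c_\epsilon}{2\epsilon}\Delta\theta\Big),
\]
where $\Delta z_\m{lin}$ is the linearization of $\Delta z$.

The matrix $\mc A$ is block triangular, with the block $\m A$ and one block per converter. A grid-forming converter contributes the eigenvalue $-\gamma/2$ if $\tilde\theta=0$ and $\gamma/2$ if $\tilde\theta=2\pi$. Its transfer function from $\Delta v_\m{dc}$ to $\Delta\theta/2$ is $\eta/(2s\pm\gamma)$, which is bounded by $\epsilon$ on the imaginary axis.

For a PLL, use the normalization in the proof of Lemma~\ref{lem:pll} and put $\sigma\coloneqq\cos\tilde\phi=\pm1$. To first order, $\Delta v_\m{q}=\sigma(\im\Delta\hat v-\Delta\phi)$, and $\Delta z_\m{lin}=\re\Delta\hat v+j\Delta\phi$. The transfer function from $\im\Delta\hat v$ to $\Delta\phi$ is
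\[
T_\sigma(s)=\frac{\sigma(s+\beta_1)}{s^2+\sigma(s+\beta_1)}.
\]
Its denominator is Hurwitz for $\sigma=1$, and has one positive and one negative root for $\sigma=-1$. Clearly $|T_{-1}(j\omega)|\le1$, and
\begin{align*}
|T_1(j\omega)|^2&=1+\frac{\beta_1\omega^2+\omega^2(\beta_1-\omega^2)}{\omega^2+(\beta_1-\omega^2)^2}\\
&\le1+\beta_1+\sqrt{\beta_1}/2\le M^2,
\end{align*}
since the last term of the numerator is positive only if $|\omega|<\sqrt{\beta_1}$.

Consequently, $\mc A$ has no imaginary eigenvalue, and
\[
\n{\mc C(s-\mc A)^{-1}\mc B}_\infty\le\n{\mc G_\epsilon}_\infty<1 .
\]
Under exactly these two hypotheses, the strict Kalman--Yakubovich--Popov lemma \cite[Th.~1]{Rantzer96} provides a symmetric matrix $\m Q$ for which
\begin{equation}\label{eq:kyp}
2\Delta x^\top\m Q(\mc A\Delta x+\mc Bp)+\n{\mc C\Delta x}^2-\n p^2
\end{equation}
is a negative definite form in $(\Delta x,p)$. By \eqref{eq:incr}, there are a neighborhood $\mc U$ of $x^\star$ and $c_1>0$ such that
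\begin{equation}\label{eq:cone}
\tfrac{\m d}{\m dt}\Delta x^\top\m Q\Delta x\le-c_1\n{\Delta x}^2
\end{equation}
while both trajectories are in $\mc U$. Setting $p=0$ in \eqref{eq:kyp} gives $\mc A^\top\m Q+\m Q\mc A\prec0$.

If $x^\star=x^\star_\m{s}$, then $\mc A$ is Hurwitz and $\m Q\succ0$. Taking $x^\star$ as one of the trajectories in \eqref{eq:cone} proves asymptotic stability.

Otherwise, $\mc A$ has a real eigenvector $a$ with a positive eigenvalue, so $a^\top\m Qa<0$. Let $\mc W$ be the Borel set of initial states whose trajectories stay in $\mc U$ and converge to $x^\star$. For two such trajectories, $\Delta x^\top\m Q\Delta x$ is nonincreasing and tends to zero, so it is nonnegative at $t=0$. Hence $\mc W$ meets each line parallel to $a$ at most once, and it has measure zero by Fubini's theorem. The region of attraction is the union of the preimages of $\mc W$ under the time-$T$ maps, $T\in\mathbb N$. These maps have locally Lipschitz inverses, so the union has measure zero.
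\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gscr}]
It suffices to show that
\begin{equation}\label{eq:lip}
|F(z)-F(z')|\le cI\,|z-z'|/|z|\quad\text{for }0<|z'|\le|z|.
\end{equation}
For fixed moduli, the squares of both sides are affine in the cosine of the angle between $z$ and $z'$. We therefore only need the angles $0$ and $\pi$. Put $t\coloneqq|z'|/|z|$, $p\coloneqq|F(z)|$, and $q\coloneqq|F(z')|$. For $a>0$, the function $|f(a)|/a$ is nonincreasing and $a|f(a)|$ is nondecreasing. Thus $q\ge tp$ and $p\ge tq$, which gives $|p-q|\le I(1-t)$ and settles the angle $0$. At the angle $\pi$, we need $p+q\le cI(1+t)$. This is clear for $c=2$. For fold-back, $pq\le|s_\m{r}|It/V\le I^2t$, and $(I-p)(I-q)\ge0$ gives $p+q\le I(1+t)$. This proves \eqref{eq:lip}. With $g_k=cI_k/|v_k^\star|$, we have $\Lambda^2\le c\max_kM_k\,\m D$, so \eqref{eq:gscr} implies \eqref{eq:cond}.
\end{proof}

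\subsection{A Bound for Perturbed Angle Dynamics}
\begin{lemma}[Ultimate angle bound]\label{lem:angle}
Let $\dot\psi=-a(t)\sin\psi+w(t)$ with $a(t)\ge a_0>0$. Then
\[
\limsup_{t\to\infty}|\sin\psi|\le\limsup_{t\to\infty}|w|/a_0 .
\]
\end{lemma}
\begin{proof}
We may assume that the right-hand side is less than one. Let $\delta<1$ be any larger number. At large times, $\frac{\m d}{\m dt}\cos\psi=a\sin^2\psi-w\sin\psi$ exceeds a positive constant whenever $|\sin\psi|\ge\delta$. So $\cos\psi$ then passes through the interval $[-\sqrt{1-\delta^2},\sqrt{1-\delta^2}]$ at most once, and does so in finite time.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Milano} F.~Milano, F.~D\"orfler, G.~Hug, D.~J. Hill, and G.~Verbi\v{c}, ``Foundations and challenges of low-inertia systems,'' in \emph{Power Systems Computation Conference}, 2018.
\bibitem{DG} F.~D\"orfler and D.~Gro\ss, ``Control of low-inertia power systems,'' \emph{Annu. Rev. Control Robot. Auton. Syst.}, vol.~6, 2023.
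\bibitem{Xin} H.~Xin, Y.~Wang, E.~Prieto-Araujo, and L.~Huang, ``How many grid-forming converters do we need? A perspective from power grid strength,'' arXiv:2209.10465, 2022.
\bibitem{TAD} A.~Tayyebi, A.~Anta, and F.~D\"orfler, ``Hybrid angle control and almost global stability of grid-forming power converters,'' arXiv:2008.07661, 2020.
\bibitem{Miller} J.~Miller, M.~A. Desai, X.~He, R.~S. Smith, and G.~Hug, ``Network-independent incremental passivity conditions for grid-forming inverter control,'' arXiv:2506.14469, 2025.
\bibitem{Colombino} M.~Colombino, D.~Gro\ss, J.-S. Brouillon, and F.~D\"orfler, ``Global phase and magnitude synchronization of coupled oscillators with application to the control of grid-forming power inverters,'' \emph{IEEE Trans. Autom. Control}, vol.~64, no.~11, 2019.
\bibitem{Gross} D.~Gro\ss, M.~Colombino, J.-S. Brouillon, and F.~D\"orfler, ``The effect of transmission-line dynamics on grid-forming dispatchable virtual oscillator control,'' \emph{IEEE Trans. Control Netw. Syst.}, vol.~6, no.~3, 2019.
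\bibitem{Dong} W.~Dong, H.~Xin, D.~Wu, and L.~Huang, ``Small signal stability analysis of multi-infeed power electronic systems based on grid strength assessment,'' \emph{IEEE Trans. Power Syst.}, vol.~34, no.~2, 2019.
\bibitem{Jafarpour} S.~Jafarpour, V.~Purba, S.~V. Dhople, B.~Johnson, and F.~Bullo, ``Singular perturbation and small-signal stability for inverter networks,'' arXiv:1902.02478, 2019.
\bibitem{Huang} L.~Huang, D.~Wang, X.~Wang, H.~Xin, P.~Ju, K.~H. Johansson, and F.~D\"orfler, ``Gain and phase: Decentralized stability conditions for power electronics-dominated power systems,'' \emph{IEEE Trans. Power Syst.}, vol.~39, no.~6, 2024.
\bibitem{Zhang} Y.~Zhang \emph{et al.}, ``Large-signal stability of power systems with mixtures of GFL, GFM and GSP inverters,'' arXiv:2501.05994, 2025.
\bibitem{Tang} Y.~Tang, J.~Zhao, and B.~Zhang, ``Local energy function-based power system transient stability analysis with grid forming and grid following inverters,'' arXiv:2609.06714, 2026.
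\bibitem{Qu} Q.~Qu, K.~Chen, X.~Xiang, W.~Li, and Y.~Gu, ``A small-gain-like framework for large-signal stability evaluation of multi-converter systems,'' arXiv:2608.29570, 2026.
\bibitem{Qiu} Z.~Qiu and Y.~Gu, ``Power margin ratio -- A large-signal system strength metric for inverter-based resources-dominated power systems,'' arXiv:2602.11429, 2026.
\bibitem{Rantzer01} A.~Rantzer, ``Almost global stability of phase-locked loops,'' in \emph{IEEE Conference on Decision and Control}, 2001.
\bibitem{Zonetti} D.~Zonetti, A.~Bobtsov, R.~Ortega, N.~Nikolaev, and O.~Gomis-Bellmunt, ``An almost globally stable adaptive phase-locked loop for synchronization of a grid-connected voltage source converter,'' arXiv:2201.05490, 2022.
\bibitem{Leonov} G.~A. Leonov, D.~V. Ponomarenko, and V.~B. Smirnova, \emph{Frequency-Domain Methods for Nonlinear Analysis}. World Scientific, 1996.
\bibitem{Forni} F.~Forni and R.~Sepulchre, ``Differential dissipativity theory for dominance analysis,'' \emph{IEEE Trans. Autom. Control}, vol.~64, no.~6, 2019.
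\bibitem{BZ} S.~Bolognani and S.~Zampieri, ``On the existence and linear approximation of the power flow solution in power distribution networks,'' \emph{IEEE Trans. Power Syst.}, vol.~31, no.~1, 2016.
\bibitem{SDB} J.~W. Simpson-Porco, F.~D\"orfler, and F.~Bullo, ``Voltage collapse in complex power grids,'' \emph{Nature Communications}, vol.~7, 2016.
\bibitem{YI} A.~Yazdani and R.~Iravani, \emph{Voltage-Sourced Converters in Power Systems}. Wiley, 2010.
\bibitem{Rantzer96} A.~Rantzer, ``On the Kalman--Yakubovich--Popov lemma,'' \emph{Systems \& Control Letters}, vol.~28, no.~1, pp. 7--10, 1996.
\end{thebibliography}
\end{document}
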